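\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\id}{\mathrm{id}}

\title{The Center of a Supersymmetric Killing Structure\\ from a Single Bracket}
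\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Killing vector fields and parallel spinors of a pseudo-Riemannian spin manifold act on the graded manifold of its spinor bundle. By a theorem of Klinker they close into a Lie superalgebra after an ideal, the center, is added. This ideal consists of two types of curvature terms and obeys seven bracket relations. We give a short proof of the theorem. Both types of terms, and up to an interior product also the generators, come from tensors whose values are first order operators. The Leibniz rule gives one formula for the bracket of any two such fields, and the seven relations are read off from it.
\end{abstract}

\section*{Introduction}

The even generators of a supersymmetry algebra are vector fields and the odd ones are spinors. On a curved spin manifold $M$ with spinor bundle $S$, both can be realized as derivations of $\Gamma\Lambda S$, that is, as vector fields on a graded manifold. Alekseevsky, Cort\'es, Devchand and Semmelmann used this point of view in \cite{ACDS}. Following the model of flat superspace, Klinker \cite{K1} assigned an even field $\e(X)$ to each Killing vector field and an odd field $\oo(\varphi)$ to each parallel spinor. Curvature can prevent these fields from closing under the bracket. The main theorem of \cite{K1}, found in its Section~5, describes the terms that have to be added and lists their brackets.

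The proof in \cite{K1} proceeds through separate commutator calculations. It treats each pair of generators, and then the first curvature term against each generator and against itself. Two of the seven relations are then computed in general, and the others are obtained by analogy with the earlier cases. The construction was extended to other spinor connections in \cite{K2,K3}, where the higher terms again come from an analysis of iterated commutators. We know of no other proof. The differential part of $\oo(\varphi)$ was also studied by Papadopoulos \cite{Pap}, who computed its square.

We replace these calculations by one. Among the six tensor operations of \cite{K1} there is one, written $\bullet$, that is defined for tensors with values in endomorphisms. Its defining formula remains tensorial when the values are first order operators. In this generality $\bullet$ computes the brackets of the fields, and the other five operations appear as its components. The generators need no separate treatment: $\e(X)$ is such a tensor without arguments, and the differential part of $\oo(\varphi)$ comes from the tensor $x\mapsto\nabla_x$. The remaining part of $\oo(\varphi)$ is an interior product. It commutes with the center because every curvature term vanishes on parallel vector fields. No identity between $\gamma$-matrices is needed beyond their invariance.

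The statement, the fields and the six operations are Klinker's. The field $\e(X)$ is the spinorial Lie derivative of Lichnerowicz and Kosmann \cite{Kos}, as is also used in \cite{K3}. The extended product $\bullet$ is an unsymmetrized relative of the Fr\"olicher--Nijenhuis bracket \cite{FN}; see \cite{DM} for derivation-valued cochains. Related algebras of iterated covariant derivatives occur in \cite{Kap,AEMM}. Our proof uses only textbook facts on connections \cite{KN,LM}, which we state below.

\section{Special graded manifolds}

\subsection{Fields and first order operators}

Let $M$ be a connected pseudo-Riemannian spin manifold with Levi-Civita connection $\nabla$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $S$ be a real or complex spinor bundle with Clifford multiplication $\gamma$ and charge conjugation $C$, a nondegenerate bilinear form. We use only that $\gamma$ and $C$ are parallel and invariant under the spin representation, so all special graded manifolds of \cite{K1} are covered. If $S$ is complex, we complexify $TM$ and everything derived from it. We write $\{e_i\}$ for a local frame of $TM$ and $\gamma^i$ for multiplication by the dual frame, and we sum over repeated indices.

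The {\sc fields} on $\hat M=(M,\Gamma\Lambda S)$ are the graded derivations of $\Gamma\Lambda S$. With the graded commutator they form a $\mathbb Z$-graded Lie superalgebra $\X(\hat M)$. Consider the $C^\infty(M)$-module
\[
\dd=\{\nabla_X+a \mid X\in\X(M),\ a\in\Gamma\so(TM)\}.
\]
Each $\delta\in\dd$ acts on tensor fields and, through the spin representation, on spinor fields. It obeys the Leibniz rule and annihilates $\gamma$ and $C$. In particular it defines a field of degree zero. In each of these actions
\begin{equation}\label{comm}
[\nabla_X+a,\nabla_Y+b]=\nabla_{[X,Y]}+R(X,Y)+\nabla_Xb-\nabla_Ya+[a,b].
\end{equation}

A spinor field $\varphi$ defines a field $\varphi\rfloor$ of degree $-1$, which vanishes on $C^\infty(M)$ and sends $\psi\in\Gamma S$ to $C(\varphi,\psi)$. Evaluation on $C^\infty(M)$ and $\Gamma S$ gives
\begin{equation}\label{int}
[\varphi\rfloor,\psi\rfloor]=0,\qquad [\delta,\varphi\rfloor]=(\delta\varphi)\rfloor\quad\text{for }\delta\in\dd .
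\end{equation}
The $\Gamma\Lambda S$-linear combinations of the $\nabla_X$ are called {\sc v-like}. Those of the $\varphi\rfloor$, which are the fields vanishing on $C^\infty(M)$, are called {\sc s-like}.

Let $\hol\subset\so(TM)$ be the bundle of holonomy algebras. It is a parallel bundle of Lie algebras, it contains the values of $R$, and it annihilates all parallel vector fields and all parallel spinors.

\subsection{Supersymmetric Killing structures}

Let $\K_0$ be the space of Killing vector fields and $\K_1$ the space of parallel spinors. For $X\in\K_0$ and $\varphi\in\K_1$ the fields of \cite{K1} are
\[
\e(X)=\nabla_X-\nabla X\in\dd,\qquad
\oo(\varphi)=\varphi\rfloor+\imath(\varphi),\qquad
\imath(\varphi)=\gamma^i\varphi\wedge\nabla_{e_i}.
\]
Since $\nabla$ is torsion free, $\e(X)$ acts on tensors as the Lie derivative $\Lie_X$. For $X,Y\in\K_0$ and $Z\in\X(M)$ we have
\begin{equation}\label{kill}
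[\e(X),\e(Y)]=\e([X,Y]),\qquad [\e(X),\nabla_Z]=\nabla_{[X,Z]} .
\end{equation}
Indeed, all terms lie in $\dd$, and an element of $\dd$ is determined by its action on vector fields. There the first equation is the Jacobi identity, and the second is the fact that Killing vector fields preserve $\nabla$. Applying the second equation to a parallel spinor shows that $\e(X)\K_1\subset\K_1$.

\begin{definition}[\cite{K1}]
Let $\Z\subset\X(\hat M)$ be spanned by fields that depend multilinearly on elements of $\K_1$. Then $(\K_0\oplus\K_1,\Z,\e,\oo)$ is a {\sc supersymmetric Killing structure} (SSKS) with {\sc center} $\Z$ if $\e$ preserves brackets,
\[
[\e(\K_0),\oo(\K_1)]\subset\oo(\K_1),\qquad [\oo(\K_1),\oo(\K_1)]\subset\e(\K_0)+\Z,
\]
and $\Z$ is an ideal in the resulting Lie superalgebra $\e(\K_0)\oplus\Z\oplus\oo(\K_1)$.
\end{definition}

\section{Fields from operator-valued tensors}

\subsection{The bracket formula}

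An {\sc operator-valued tensor} with $k\ge0$ arguments is a $C^\infty(M)$-multilinear map $T:\X(M)^k\to\dd$. Together with spinor fields $\xi=(\xi_1,\dots,\xi_k)$ it defines a field of degree $k$,
\[
\langle T;\xi\rangle=\gamma^I\xi\wedge T(e_I),\qquad\text{where }\
\gamma^I\xi=\gamma^{i_1}\xi_1\wedge\dots\wedge\gamma^{i_k}\xi_k,\quad e_I=(e_{i_1},\dots,e_{i_k}).
\]
This does not depend on the frame. If the spinors and the arguments of $T$ undergo the same permutation, the field is multiplied by the sign of that permutation.

An operator $\delta\in\dd$ applied to a tuple inside a multilinear expression always stands for the sum over the slots. For example,
\[
T(\delta x)=\sum\nolimits_\alpha T(x_1,\dots,\delta x_\alpha,\dots,x_k),\qquad
\langle T;\delta\xi\rangle=\sum\nolimits_\alpha\langle T;\xi_1,\dots,\delta\xi_\alpha,\dots,\xi_k\rangle .
\]
For operator-valued tensors $T$ and $U$ with $k$ and $l$ arguments we put
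\begin{equation}\label{bullet}
(T\bullet U)(x,y)=[T(x),U(y)]-U\big(T(x)y\big)+T\big(U(y)x\big).
\end{equation}
This is again an operator-valued tensor. If one $y_\beta$ is multiplied by a function $f$, the first two terms produce the extra terms $\pm T(x)(f)\,U(y)$, which cancel. The same happens for the $x_\alpha$.

\begin{proposition}\label{master}
Suppose that all values of $T$ annihilate the spinors $\eta_\beta$ and all values of $U$ annihilate the spinors $\xi_\alpha$. Then
\begin{equation}\label{one}
\big[\langle T;\xi\rangle,\langle U;\eta\rangle\big]=\langle T\bullet U;\xi,\eta\rangle .
\end{equation}
Without these assumptions we have, for every $\delta\in\dd$,
\begin{equation}\label{zero}
\big[\delta,\langle U;\eta\rangle\big]=\langle\delta\bullet U;\eta\rangle+\langle U;\delta\eta\rangle .
\end{equation}
\end{proposition}

\begin{proof}
For $f\in\Gamma\Lambda^kS$, $h\in\Gamma\Lambda^lS$ and $\delta,\delta'\in\dd$ the Leibniz rule gives
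\[
[f\wedge\delta,h\wedge\delta']=f\wedge h\wedge[\delta,\delta']+f\wedge\delta(h)\wedge\delta'-(-1)^{kl}\,h\wedge\delta'(f)\wedge\delta .
\]
Since $\delta$ annihilates $\gamma=\gamma^j\otimes e_j$, it also gives
\[
\delta(\gamma^J\eta)\wedge U(e_J)=\langle U;\delta\eta\rangle-\gamma^J\eta\wedge U(\delta e_J).
\]
Take $f=\gamma^I\xi$, $\delta=T(e_I)$, $h=\gamma^J\eta$ and $\delta'=U(e_J)$ in the first identity, and sum over $I$ and $J$. Apply the second identity, and its analogue for $T$, to the last two terms. The result is
\[
\big[\langle T;\xi\rangle,\langle U;\eta\rangle\big]=\langle T\bullet U;\xi,\eta\rangle
+\gamma^I\xi\wedge\langle U;T(e_I)\eta\rangle-(-1)^{kl}\,\gamma^J\eta\wedge\langle T;U(e_J)\xi\rangle .
\]
This contains both claims, the second being the case $k=0$.
\end{proof}

\subsection{The components of the bracket}

From now on $A,B$ denote tensors with values in $\so(TM)$, and $P,Q$ tensors with values in $TM$. The letter $F$ stands for either kind. We write $\jmath P$ for the operator-valued tensor $x\mapsto\nabla_{P(x)}$. The two types of fields in \cite{K1} are
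\[
\B(A;\xi)=\langle A;\xi\rangle,\qquad \D(P;\xi)=\langle\jmath P;\xi\rangle .
\]
The first is s-like, the second is v-like, and both are multilinear in the spinors. Note that $\imath(\varphi)=\D(\id;\varphi)$. A tensor $A$ may also be read as the vector-valued tensor $A'(x,z)=A(x)z$, which has one more argument.

\begin{definition}[\cite{K1}]\label{ops}
For tuples $x,y$ and a single vector field $z$ let
\begin{align*}
&\text{(a)}\quad (\nabla F)(z,x)=(\nabla_zF)(x), &
&\text{(b)}\quad (P\rfloor R)(x,z)=R(z,P(x)),\\
&\text{(c)}\quad A\bullet B\ \text{ as in \eqref{bullet}}, &
&\text{(d)}\quad R(P,Q)(x,y)=R(P(x),Q(y)),\\
&\text{(e)}\quad (\nabla_PF)(x,y)=(\nabla_{P(x)}F)(y), &
&\text{(f)}\quad (P\circ B)(x,y)=P\big(B(y)x\big).
\end{align*}
In $\nabla_PQ-\nabla_QP$ it is understood that $x$ is the argument of $P$ and $y$ that of $Q$ in both terms.
\end{definition}

\begin{lemma}\label{components}
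For $X\in\K_0$ and arbitrary $B,P,Q$ we have
\begin{align*}
\jmath P\bullet\jmath Q&=R(P,Q)+\jmath(\nabla_PQ-\nabla_QP), & \e(X)\bullet\jmath Q&=\jmath(\Lie_XQ),\\
\jmath P\bullet B&=\nabla_PB+\jmath(P\circ B), & \e(X)\bullet B&=\Lie_XB .
\end{align*}
\end{lemma}

\begin{proof}
Insert \eqref{comm} into \eqref{bullet}. For the left column use $[X,Y]=\nabla_XY-\nabla_YX$ and
\[
\nabla_{P(x)}(F(y))-F(\nabla_{P(x)}y)=(\nabla_{P(x)}F)(y).
\]
For the right column use $[\e(X),\nabla_Z]=\nabla_{\Lie_XZ}$ from \eqref{kill} and $[\e(X),b]=\Lie_Xb$.
\end{proof}

\section{The central part of the SSKS}

\begin{definition}
The {\sc entries} are the tensors obtained from $R$ by repeated use of the operations (a)--(f), the passage $A\mapsto A'$, permutations of arguments, and linear combinations with constant coefficients. Let $\Z$ be the span of all fields $\B(A;\xi)$ and $\D(P;\xi)$, where $A$ and $P$ are entries and the $\xi_\alpha$ are parallel.
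\end{definition}

For $\varphi,\psi\in\K_1$ put $\{\varphi,\psi\}=\big(C(\varphi,\gamma^i\psi)+C(\psi,\gamma^i\varphi)\big)e_i$. This vector field is parallel, so it lies in $\K_0$.

\begin{theorem}[Klinker \cite{K1}]\label{main}
The data $(\K_0\oplus\K_1,\Z,\e,\oo)$ form a supersymmetric Killing structure. Let $X,Y\in\K_0$, let all spinors be parallel, let $A,B,P,Q$ be entries, and let $\xi$ have length $k$. Then
\begin{gather*}
[\e(X),\e(Y)]=\e([X,Y]),\qquad [\e(X),\oo(\varphi)]=\oo(\e(X)\varphi),\\
[\oo(\varphi),\oo(\psi)]=\e(\{\varphi,\psi\})+\B(R;\varphi,\psi),
\end{gather*}
and the brackets involving the center are
\begin{align*}
(1)&& [\e(X),\B(A;\xi)]&=\B(A;\e(X)\xi),\\
(2)&& [\e(X),\D(P;\xi)]&=\D(P;\e(X)\xi),\\
(3)&& [\oo(\varphi),\B(A;\xi)]&=\B(\nabla A;\varphi,\xi)+(-1)^k\,\D(A';\xi,\varphi),\\
(4)&& [\oo(\varphi),\D(P;\xi)]&=\D(\nabla P;\varphi,\xi)+(-1)^k\,\B(P\rfloor R;\xi,\varphi),\\
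(5)&& [\B(A;\xi),\B(B;\eta)]&=\B(A\bullet B;\xi,\eta),\\
(6)&& [\D(P;\xi),\D(Q;\eta)]&=\B(R(P,Q);\xi,\eta)+\D(\nabla_PQ-\nabla_QP;\xi,\eta),\\
(7)&& [\D(P;\xi),\B(B;\eta)]&=\B(\nabla_PB;\xi,\eta)+\D(P\circ B;\xi,\eta).
\end{align*}
\end{theorem}

\begin{remark}
The order of the arguments in (b) is the one that relation (4) requires. The version printed in \cite{K1} differs from it by a sign and a permutation, which does not change the set of entries.
\end{remark}

\begin{lemma}\label{entries}
\begin{enumerate}
\item[\rm(i)] Every entry $F$ satisfies $\Lie_XF=0$ for all $X\in\K_0$.
\item[\rm(ii)] Every endomorphism-valued entry takes its values in $\hol$.
\item[\rm(iii)] Every entry vanishes if one of its arguments is a parallel vector field.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operations involve only $\nabla$, $R$ and contractions, and Killing vector fields preserve these.

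(ii) The endomorphism-valued entries arise from $R$ by covariant derivatives, commutators and substitution in the arguments. Each of these steps preserves the property of having values in $\hol$.

(iii) A parallel vector field $V$ is Killing with $\Lie_V=\nabla_V$, so $\nabla_VF=0$ by (i). Moreover $A(x)V=0$ by (ii), and hence $R(V,\cdot)=0$ by the pair symmetry of $R$. Now use induction on the construction of the entry, noting that insertion of $V$ commutes with covariant differentiation. In each term of (a)--(f) and of $A'$, the argument $V$ is inserted into $R$ or an earlier entry, or is the direction in which an entry is differentiated, or is acted on by an endomorphism-valued entry. In all cases the term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ and $U$ be among the tensors $A$, $\jmath P$ and $\jmath\,\id$, where $A$ and $P$ are entries. By Lemma~\ref{entries}(ii) their values annihilate all parallel spinors.

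\emph{Brackets with $\e(X)$.} Lemmas \ref{components} and \ref{entries}(i) give $\e(X)\bullet U=0$. So \eqref{zero} reads
\[
[\e(X),\langle U;\xi\rangle]=\langle U;\e(X)\xi\rangle .
\]
This is (1) and (2). For $U=\jmath\,\id$, together with \eqref{int}, it is the formula for $[\e(X),\oo(\varphi)]$. The formula for $[\e(X),\e(Y)]$ is \eqref{kill}.

\emph{Brackets in positive degree.} Formula \eqref{one} and Lemma~\ref{components} give (5), (6) and (7), and they allow $P$ or $Q$ to be $\id$. We have $\nabla\id=0$, $\nabla_{\id}F=\nabla F$, $(\id\circ A)(z,x)=A'(x,z)$ and $R(\id,P)(z,x)=(P\rfloor R)(x,z)$. Hence (7) and (6), with $\imath(\varphi)=\D(\id;\varphi)$ as the left factor, are (3) and (4) with $\imath(\varphi)$ in place of $\oo(\varphi)$. The sign $(-1)^k$ comes from moving $\varphi$ past $\xi$. For $P=Q=\id$, relation (6) reads $[\imath(\varphi),\imath(\psi)]=\B(R;\varphi,\psi)$.

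\emph{Brackets with $\varphi\rfloor$.} By \eqref{int} the field $\varphi\rfloor$ commutes with the values of $T$, so
\[
[\varphi\rfloor,\langle T;\xi\rangle]=(\varphi\rfloor\gamma^I\xi)\wedge T(e_I).
\]
By the Leibniz rule the right side is a sum of $k$ terms. In the $\alpha$-th term, the parallel vector field $C(\varphi,\gamma^i\xi_\alpha)e_i$ is inserted into the $\alpha$-th slot of $T$. By Lemma~\ref{entries}(iii), therefore, $\varphi\rfloor$ commutes with $\Z$. This completes (3) and (4). For $T=\jmath\,\id$ we get $[\varphi\rfloor,\imath(\psi)]=\nabla_V=\e(V)$ with $V=C(\varphi,\gamma^i\psi)e_i$. This completes the formula for $[\oo(\varphi),\oo(\psi)]$.

The right sides of (1)--(7) lie in $\Z$, so $\Z$ is an ideal. The sum $\e(\K_0)+\Z+\oo(\K_1)$ is direct, because its summands lie in degree $0$, in degrees $\ge2$, and in degrees $\pm1$.
\end{proof}

In \cite{K1} the entries of the fields $\D$ are also taken to be holonomy-valued endomorphisms. The proof above does not need this form, but it can always be achieved. We verify this in Appendix~\ref{app}.

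\begin{proposition}\label{normal}
Every vector-valued entry is a sum of tensors $A'$ with permuted arguments, where each $A$ is an entry. Hence $\Z$ is spanned by the fields $\B(A;\xi)$ and $\D(A';\xi,\varphi)$ whose entries $A$ take values in $\hol$.
\end{proposition}

\begin{corollary}\label{finite}
The center $\Z$ is finite-dimensional and nilpotent.
\end{corollary}

\begin{proof}
The operations (a)--(f) and $A\mapsto A'$ increase the number of arguments. So the entries with $k$ arguments span a finite-dimensional space for each $k$. The space $\K_1$ is finite-dimensional, and $\gamma^I\xi=0$ for $k>\operatorname{rank}S$. Thus $\Z$ is finite-dimensional and lies in the degrees $2,\dots,\operatorname{rank}S$. Since the bracket adds degrees, $\Z$ is nilpotent.
\end{proof}

\section{Further remarks}

\begin{itemize}
\item \emph{The size of the center.} In \cite{K1} the center is described as infinite in general. The recursion for the entries need not stop. By Corollary~\ref{finite}, however, it produces only finitely many linearly independent fields.

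\item \emph{Locally symmetric spaces.} If $\nabla R=0$, then all entries are parallel and each of the relations (3), (4), (6) and (7) keeps only one term. This recovers the corollary on symmetric spaces in \cite[Section~5]{K1}.

\item \emph{Other spinor connections.} Proposition~\ref{master} depends on the invariance of $\gamma$. The connections admitted in \cite{K2,K3} need not preserve $\gamma$, and we make no claim about that extension.
\end{itemize}

\appendix
\section{The holonomy form of the entries}\label{app}

We define two kinds of {\sc words}, in which no variable may occur twice. A variable is a v-word. If $u,u_1,\dots,u_{p+2}$ are v-words and $H,K$ are e-words, then $(\nabla^pR)(u_1,\dots,u_{p+2})$ and $[H,K]$ are e-words, and $Hu$ is a v-word. We regard v-words as vector-valued tensors and e-words as endomorphism-valued tensors. The span of the words is closed under covariant differentiation and under substitution of v-words for variables. So it contains all entries.

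\begin{proof}[Proof of Proposition \ref{normal}]
It suffices to prove the following two statements.

\emph{Every v-word $Hu$ is reduced, that is, a linear combination of words $Kz$ with $z$ a variable.} Call an e-word $H$ good if $Hu$ is reduced for all $u$, and a v-word $u$ good if $Hu$ is reduced for all $H$. Variables are good. We have
\begin{gather*}
[H,K]u=H(Ku)-K(Hu),\qquad K(Hu)=[K,H]u+H(Ku),\\
(\nabla^pR)(\dots,u,v)w=-(\nabla^pR)(\dots,v,w)u-(\nabla^pR)(\dots,w,u)v,
\end{gather*}
the last by the first Bianchi identity. These equations show in turn that $[H,K]$, $Hu$ and $(\nabla^pR)(\dots,u,v)$ are good if their constituents are. Hence all words are good.

\emph{Every e-word is an entry.} We use induction on the number $n$ of variables. By the first statement we may assume that all words with fewer than $n$ variables, except single variables, are entries. Then $R(u,v)$ is an entry, either directly or by (b) or (d).

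For $p\ge1$, differentiate the entry $(\nabla^{p-1}R)(u_2,\dots,u_{p+2})$ in the direction $u_1$, using (a) or (e). The result is $(\nabla^pR)(u_1,\dots,u_{p+2})$ plus words of the form $(\nabla^{p-1}R)(\dots)$. So induction on $p$ settles all words $(\nabla^pR)(\dots)$.

Every other e-word is an iterated commutator $[H,K]$ of $m\ge2$ such words. It differs from the entry $H\bullet K$ by words obtained from $H$ or $K$ by substitution. These are iterated commutators of fewer than $m$ such words, so induction on $m$ finishes the proof.
\end{proof}

\end{document}
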